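\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\Mat}[1][n]{\mathbb{M}_{#1}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\Kr}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unitization and quotient complexity]{Sharp unitization bounds and the
operator algebras of minimal quotient complexity}
\author{Claude}
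\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer's unitization theorem is extended to bounded homomorphisms with the
optimal constant: if a representation of an operator algebra has norm at most
$M\ge1$ at some matrix level, then its unitization has norm at most
$M+\sqrt{M^2-1}$ at that level.

The commutative operator algebras all of whose $r$-dimensional quotients have
completely isometric representations by $r\times r$-matrices are classified.
Meyer conjectured that the finite dimensional, indecomposable ones are the
quotients of the $d$-shift algebra and their transposes. This is proved for
all algebras whose spectrum does not consist of exactly two points. For two
points it fails in every dimension $r\ge4$, and all exceptions are
determined.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ of Hilbert space operators carries a norm on each of the
algebras $A_{(n)}=A\otimes\Mat$. In~\cite{M97}, Meyer studied how these norms
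behave when a unit is adjoined and when a finite dimensional quotient is
taken; see also \cite{M00} and~\cite{M01}. This article gives the optimal
quantitative form of his theorem on the first construction, and the exact
converse of his theorem on the second.

The unitization theorem \cite[Theorem~2.5]{M97} says that the unital
extension $\rho^+$ of an $n$-contractive representation $\rho$ is again
$n$-contractive. For merely bounded $\rho$, Meyer computed
$\|\rho^+_{(n)}\|$ when $A$ has zero multiplication or dimension one. In the
second case he found the bound $\max\{1,2\|\rho_{(n)}\|\}$, and he doubted
that there is a general estimate. This bound is now known for all $A$. It
follows from an inequality proved for $n=1$ by Clou\^atre, Ostermann and
Ransford~\cite{COR} and for all $n$ by Hartz and
McCarthy~\cite[Theorem~1.2]{HM}. However, it does not give back the
unitization theorem when $\|\rho_{(n)}\|=1$. We show that
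\begin{equation}\label{eq:sharp}
 \|\rho^+_{(n)}\|\le M+\sqrt{M^2-1},\qquad M=\max\{1,\|\rho_{(n)}\|\},
\end{equation}
and that equality occurs for every $n$ and every $M\ge1$.

Let $\Shift_d$ be the closed unital algebra generated by Arveson's $d$-shift
on $H^2_d$~\cite{Arv}. Meyer proved that each quotient of $\Shift_d$ of
finite dimension $r$ has a completely isometric representation by
$r\times r$-matrices \cite[Corollary~9.4]{M97}. Closely related results are
due to Arias and Popescu~\cite{AP} and to Davidson and Pitts~\cite{DP}. A
unital, commutative operator algebra with this property is said to have
\emph{minimal quotient complexity}. Meyer conjectured that a finite
dimensional, indecomposable algebra of minimal quotient complexity is a
quotient of some $\Shift_d$ or the transpose of one
\cite[Conjecture~10.12]{M97}. He proved this when there is a maximal ideal of
square zero, and reported a verification in dimension three. Later he gave a
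criterion for recognizing the quotients of $\Shift_d$~\cite{M00}. We know of
no further progress on the conjecture.

The conjecture is false. For $\alpha>0$, the algebra
\begin{equation}\label{eq:E}
 E_\alpha=\left\{\begin{pmatrix}
 a&u&0&0\\ 0&a&0&0\\ 0&\alpha(b-a)&b&v\\ 0&0&0&b
 \end{pmatrix}\;\middle|\; a,b,u,v\in\C\right\}
\end{equation}
is a counterexample. It is the smallest member of a family of counterexamples
that we call \emph{joins}. A join couples a local quotient of $\Shift_d$ to
the transpose of another one through an operator of rank one. The main
result, Theorem~\ref{the:main}, says that there is nothing else: \emph{the
finite dimensional, indecomposable algebras of minimal quotient complexity are
the indecomposable quotients of the algebras $\Shift_d$, their transposes, and
the joins.}

The article is organized as follows.

Section~\ref{sec:unit} proves~\eqref{eq:sharp}, in a version where the scalars
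are replaced by an arbitrary C$^*$-algebra. It is independent of the
remaining sections.

Section~\ref{sec:row} restates the known theory of quotients of $\Shift_d$ in
terms of row contractions with defect of rank one. In
Section~\ref{sec:lift}, such a row is lifted from a quotient to the whole
algebra. This restricts the Kraus operators of the quotient map so severely
that one-dimensional extensions can be analyzed.

Joins are constructed in Section~\ref{sec:join}, and the classification is
proved in Section~\ref{sec:class}. It implies Meyer's other conjecture on
quotient complexity \cite[Conjecture~10.1]{M97} and extends to infinite
dimensional algebras. It also gives a converse to Pick's theorem. Agler and
McCarthy~\cite{AM}, building on work of McCullough and Quiggin, showed that
irreducible complete Pick kernels come from the ball. In
Corollary~\ref{cor:Pick} this conclusion is reached although no kernel is
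given, and the representations for different finite sets are not assumed to
be related.

\subsection{Notation}

We write $\rho_{(n)}=\rho\otimes\mathrm{id}_{\Mat}$, and $\cong$ stands for
completely isometric isomorphism. Quotients by closed ideals carry the
quotient matrix norms and are operator algebras by~\cite{BRS}. The operator
$\zeta\mapsto\ip\zeta\eta\xi$ is written $\xi\eta^*$, and $\Pi_L$ is the
orthogonal projection onto a subspace~$L$.

From Section~\ref{sec:row} on, an \emph{algebra} is a nonzero, finite
dimensional, commutative, unital operator algebra, unless stated otherwise.
It is \emph{indecomposable} if it contains no orthogonal projection other
than $0$ and $1$, and \emph{local} if it has only one character. Its minimal
ideals are one-dimensional.

A \emph{module} is a finite dimensional Hilbert space with a unital,
completely contractive representation. It is \emph{norming} if the
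representation is completely isometric. So minimal quotient complexity means
that every quotient $B$ has a norming module of dimension at most $\dim B$.
Co-invariant subspaces are modules by compression. A nonzero vector $k$ is an
\emph{eigenvector} for a character $\omega$ if $ak=\omega(a)k$ for all $a$,
and a \emph{co-eigenvector} if $a^*k=\overline{\omega(a)}k$ for all $a$. A
norming module contains both, for every $\omega$.

A tuple $T=(T_1,\dots,T_d)$ is a \emph{row contraction} if
$TT^*=\sum T_iT_i^*\le1$, and a \emph{column contraction} if
$\sum T_i^*T_i\le1$. It generates the unital algebra $\alg(T)$, and
$\Ker T^*=\bigcap\Ker T_i^*$. Its entries are \emph{proportional} if they
span a space of dimension at most one. By compactness, row and column
contractions lift from quotients of an algebra.

Replacing $A$ by the algebra $A^*$ of adjoints preserves quotients,
indecomposability and minimal quotient complexity. It exchanges rows with
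columns and invariant with co-invariant subspaces. The statement obtained
from a given one in this way is called its \emph{dual}. The algebra of
transposes is denoted by $A^t$; see \cite[Section~5]{M97}.

\section{Unitization of bounded homomorphisms}\label{sec:unit}

\begin{theorem}\label{the:relative}
Let $A$ be a closed, unital operator algebra that is the direct sum of a
C$^*$-subalgebra $D\ni1$ and a closed ideal $J$. Let
$\theta\colon A\to\Bound(H)$ be a bounded unital homomorphism that is a
$*$-homomorphism on $D$, and let $M=\max\{1,\|\theta|_J\|\}$. Then
$\|\theta\|\le M+\sqrt{M^2-1}$.
\end{theorem}

The proof begins with a variational argument that Caldwell, Greenbaum and
Li~\cite{CGL} attribute to Crouzeix. For $D=\Mat$, its
conclusion~\eqref{eq:orth} is due to Hartz and McCarthy~\cite{HM}. The new
ingredient is the test element~$G$.

\begin{proof}
Assume $K=\|\theta\|>1$. We have to show $K+K^{-1}\le2M$. Choose sequences of
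elements $F\in A$ with $\|F\|<1$ and of unit vectors $x,y$ such that
$\ip{\theta(F)x}y\to K$. The sequence index is suppressed, and so is $\theta$
on elements of $D$. Then
\[
 \theta(F)x=Ky+o(1),\qquad \theta(F)^*y=Kx+o(1).
\]
For $R\in D$ with $\|R\|\le1$ and $0<\tau<1$, put $F_\tau=F+\tau(R-FR^*F)$.
Since
\[
 1-F_\tau^*F_\tau=(1-\tau R^*F)^*(1-F^*F)(1-\tau R^*F)+O(\tau^2),
\]
we have $\|F_\tau\|\le1+O(\tau^2)$, with an absolute constant. Hence
\[
 K+\tau(1-K^2)\RE\ip{Rx}y+o(1)=\RE\ip{\theta(F_\tau)x}y\le K+O(\tau^2)
\]
uniformly in $R$. We may multiply $R$ by unimodular scalars, and $\tau$ is
arbitrary. Therefore
\begin{equation}\label{eq:orth}
 \sup\{|\ip{Rx}y|\mid R\in D,\ \|R\|\le1\}=o(1).
\end{equation}

The map $D\to A/J$ is an injective, contractive homomorphism from a
C$^*$-algebra to an operator algebra, and so it is isometric. Thus the
component $C\in D$ of $F$ satisfies $\|C\|<1$. Let $C=W|C|$ be its polar
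decomposition on the Hilbert space where $A$ acts. For a continuous function
$f$ of $c\in[0,1]$, put $f_r=f(|C|)\in D$ and $f_l=f(|C^*|)\in D$. Then
$Wf_r=f_lW$. Let $t=K^{-2}$ and
\[
 \delta=1-tc^2,\qquad \kappa=\frac{1+tc}{1+c},\qquad
 \beta=\frac{1-tc^2}{1-t^2c^2},\qquad \gamma=\frac{(1-t)c}{1-t^2c^2}.
\]
These functions satisfy $\beta+tc\gamma=1$, $tc\beta+\gamma=c$ and
$\kappa\beta+\kappa\gamma=1$. Define
\[
 G=(\kappa/\delta)_l^{1/2}\,(F-C)(1-tC^*F)^{-1}(\kappa\delta)_r^{1/2}\in J.
\]
The first two identities give
$F-C=\beta_l(F-tC)-W\gamma_r(1-tC^*F)$. Consequently,
\[
 G=(\kappa\beta)_l^{1/2}\,\Psi\,(\kappa\beta)_r^{1/2}
  -(\kappa\gamma)_l^{1/2}\,W\,(\kappa\gamma)_r^{1/2},
\]
where
\[
 \Psi=(1-t^2CC^*)^{-1/2}(F-tC)(1-tC^*F)^{-1}(1-t^2C^*C)^{1/2}.
\]
This is a Potapov--M\"obius transform of $F$ and hence a contraction. By the
third identity, $G$ is the product of a coisometric row, the contraction
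$\Psi\oplus(-W)$, and an isometric column. So $\|G\|\le1$ and
$\|\theta(G)\|\le M$.

Put $u=(\kappa\delta)_r^{-1/2}(1-tC^*\theta(F))x$. Then
\[
 u=(\kappa\delta)_r^{-1/2}(x-K^{-1}C^*y)+o(1),\qquad
 \theta(G)u=(\kappa/\delta)_l^{1/2}(Ky-Cx)+o(1).
\]
In the squared norms of these vectors, the mixed terms are $o(1)$
by~\eqref{eq:orth}. Let $\kappa_0=(1+t)/2$ and
\[
 N=1+t\ip{(c^2/\delta)_rx}x+t\ip{(c^2/\delta)_ly}y\ge1.
\]
Using $\kappa\ge\kappa_0$ and $\delta^{-1}=1+tc^2/\delta$, we obtain
\begin{align*}
 \|u\|^2&\le\kappa_0^{-1}\bigl(\ip{\delta_r^{-1}x}x
   +t\ip{(c^2/\delta)_ly}y\bigr)+o(1)=\kappa_0^{-1}N+o(1),\\
 \|\theta(G)u\|^2&\ge\kappa_0\bigl(K^2\ip{\delta_l^{-1}y}y
   +\ip{(c^2/\delta)_rx}x\bigr)+o(1)=\kappa_0K^2N+o(1).
\end{align*}
Hence $M\ge\kappa_0K=(K+K^{-1})/2$.
\end{proof}

\begin{theorem}\label{the:unit}
Let $A$ be any operator algebra, let $A^+=A\oplus\C1$ be its unitization, and
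let $\rho\colon A\to\Bound(H)$ be a bounded homomorphism.
Then~\eqref{eq:sharp} holds for every $n$, and hence also for the completely
bounded norms. For each $M\ge1$ there is a $\rho$ with $\|\rho_{(n)}\|=M$ and
equality in~\eqref{eq:sharp} for all~$n$.
\end{theorem}

\begin{proof}
We may assume that $A$ is closed. Apply Theorem~\ref{the:relative} to
$\theta=\rho^+_{(n)}$, $D=\Mat$ and $J=A_{(n)}$. For equality, take $A=\C$
and
\[
 \rho(1)=\begin{pmatrix}1&\sqrt{M^2-1}\\0&0\end{pmatrix}.
\]
The element $2\cdot1_A-1$ of $A^+$ is unitary, and its image has norm
$M+\sqrt{M^2-1}$.
\end{proof}

This extremal example is contained in Meyer's two-dimensional computations
\cite[Theorem~3.4]{M97}.

\section{Algebras of row type}\label{sec:row}

For a row contraction $T$, let $\Phi_T(X)=\sum T_iXT_i^*$. We use two known
results.

\begin{enumerate}[(A)]
\item (Arveson~\cite{Arv}) Let $T$ be a commuting row contraction on $H$ such
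that $\Phi_T^k(1)\to0$ and $1-TT^*$ has finite rank $m$. Then there is a
coisometry $(H^2_d)^m\to H$ that intertwines the $m$-fold $d$-shift with $T$.
In particular, $f(T)$ is defined for $f\in\Shift_d$.
\item (Meyer \cite[Theorem~9.1 and Corollary~9.4]{M97}, \cite{M00}) Let
$I\subset\Shift_d$ be a closed ideal of finite codimension $r$ without common
zeros on the unit sphere. Then $H^2_d\ominus IH^2_d$ is an $r$-dimensional
norming module for $\Shift_d/I$.
\end{enumerate}

\begin{lemma}\label{lem:pure}
Let $A$ be indecomposable. Then its nonzero quotients are indecomposable. If
a row contraction $T$ in $A$ is not a constant unit vector, then on every
module $\Phi_T^k(1)\to0$, and no nonzero subspace of $\Ker(1-TT^*)$ is
invariant under all $T_i^*$.
\end{lemma}

\begin{proof}
Let $f\in A$ be a contraction with $1$ in its spectrum. Since $A$ is finite
dimensional, the powers of $(1+f)/2$ converge to a nonzero contractive
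idempotent $e$ with $fe=e$. Hence $e=1$ and $f=1$. Applied to a contractive
lift of a nonzero projection in a quotient, this gives the first claim.

A nonzero $T^*$-invariant subspace of $\Ker(1-TT^*)$ contains a vector
$u\ne0$ with $T_i^*u=\bar\lambda_iu$ for a unit vector $\lambda\in\C^d$. By
the above, $\sum\bar\lambda_iT_i=1$. Then
$(T-\lambda)(T-\lambda)^*=TT^*-1\le0$, so $T=\lambda$.

Finally, $\Phi_T^k(1)$ decreases to some $X=\Phi_T(X)\ge0$. If $Xu=\|X\|u$,
then
\[
 \|X\|\|u\|^2=\sum\ip{XT_i^*u}{T_i^*u}\le\|X\|\sum\|T_i^*u\|^2
 \le\|X\|\|u\|^2.
\]
If $X\ne0$, these vectors $u$ therefore form a subspace of the kind just
excluded.
\end{proof}

\begin{definition}
Let $B$ be indecomposable. A \emph{row module} for $B$ is a norming module
$P$ on which $1-ZZ^*$ has rank one for some row contraction $Z$ in $B$. If
there is a row module, $B$ is \emph{of row type}. The pair $(Z,\Omega)$ is a
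\emph{centered row} if $1-ZZ^*=\Omega\Omega^*$ with a unit vector
$\Omega\in P$. Column modules, column type and centered columns are defined
dually.
\end{definition}

Thus $B$ is of column type iff $B^t$ is of row type. For a centered row,
$\Ker Z^*=\C\Omega$. So $\Omega$ is a co-eigenvector for a character $\omega$
with $\omega(Z)=0$, and we say that $Z$ is centered \emph{at} $\omega$.

\begin{lemma}\label{lem:row}
Let $P$ be a row module for $B$, with $Z$ as in the definition.
\begin{enumerate}[(i)]
\item $B=\alg(Z)\cong\Shift_d/I$ for an ideal $I$ as in \textup{(B)}, and
$\dim P=\dim B$. The algebra $B$ is its own commutant in $\Bound(P)$, and $P$
has no non-trivial reducing subspace.
\item If $J\subset B$ is a proper ideal, then $P\ominus JP$ is a row module
for $B/J$. Every nonzero co-invariant subspace of $P$ is of this form.
\item For every $B$-module $L$ there are finitely many module maps
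$X_j\colon P\to L$ with $\sum X_jX_j^*=1$.
\item Every unit co-eigenvector $\Omega\in P$ belongs to a centered row. It
is cyclic, and it is determined by its character up to a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pure} and (A), there is an intertwining coisometry
$X\colon H^2_d\to P$. The vector $X1$ is cyclic for $Z$. Hence $\alg(Z)$ has
dimension $\dim P$ and is its own commutant, so it equals $B$. Reducing
projections lie in $B$ and are therefore trivial. The zeros of
$I=\{f\mid f(Z)=0\}$ are the joint eigenvalues of $Z$, and these lie in the
open ball by Lemma~\ref{lem:pure}. Since $X$ annihilates $IH^2_d$, a
comparison of dimensions shows that it identifies $H^2_d\ominus IH^2_d$ with
$P$. Now (B) gives (i).

Applying (B) to the preimage of $J$ shows that $P\ominus JP$ is norming for
$B/J$. The defect of $Z$ on this module is the compression of $1-ZZ^*$, and
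it is nonzero by Lemma~\ref{lem:pure}. All submodules of the cyclic module
$P$ have the form $JP$. This proves (ii).

For (iii), apply (A) to the action of $Z$ on $L$. The components
$H^2_d\to L$ of the coisometry annihilate $IH^2_d$, so they factor
through~$P$.

For (iv), apply (iii) to the submodule $L=\Omega^\perp$. The $X_j$ commute
with $B$, so they form a row $Z'$ in $B$ with $1-Z'Z'^*=\Omega\Omega^*$. The
identity $\sum_k\Phi_{Z'}^k(\Omega\Omega^*)=1$ shows that $\Omega$ is cyclic.
Any co-eigenvector for the same character lies in $\Ker Z'^*=\C\Omega$.
\end{proof}

The entries of a centered row lie in a maximal ideal. After multiplying the
row by a scalar unitary and deleting or adding zeros, we may therefore take
$d=\dim B-1$ in (i), provided that $B\ne\C$.

\section{Lifting rows from quotients}\label{sec:lift}

Let $A$ be indecomposable and let $H$ be a norming module. We view $A$ as a
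subalgebra of $\Bound(H)$. Let $P$ be any module, with representation $\pi$.
By Arveson's extension theorem and Choi's description of completely positive
maps (see~\cite{Pau}), there are \emph{Kraus operators}
$V_1,\dots,V_n\colon P\to H$ with
\begin{equation}\label{eq:Kraus}
 \pi(a)=\sum_kV_k^*aV_k\qquad\text{for all }a\in A.
\end{equation}
Let $\Kr(P,H)$ be the linear span of all operators that occur in some such
family. Its elements have no common kernel, since $\sum V_k^*V_k=1$. If
$Q\subset P$ is invariant or co-invariant, they restrict to elements of
$\Kr(Q,H)$. If $\dim\Kr(P,H)=1$, then $\pi(a)=V^*aV$ for an isometry~$V$.

\begin{lemma}\label{lem:lift}
Let $T$ be a row contraction in $A$ such that $Z=\pi(T)$ satisfies
$1-ZZ^*=\Omega\Omega^*$ for a unit vector $\Omega\in P$. Let $V\in\Kr(P,H)$.
\begin{enumerate}[(i)]
\item $T_i^*V=VZ_i^*$ and $TT^*V=V$ hold on $\Omega^\perp$.
\item $V$ is injective or zero.
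\item If the $Z_i$ are not proportional, then $T_i^*V=VZ_i^*$ on all of $P$.
In particular, $V\Omega\in\Ker T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a family as in~\eqref{eq:Kraus} and $u\perp\Omega$,
\[
 \|u\|^2=\sum_i\Bigl\|\sum_kV_k^*T_i^*V_ku\Bigr\|^2
 \le\sum_{i,k}\|T_i^*V_ku\|^2\le\sum_k\|V_ku\|^2=\|u\|^2.
\]
Equality in the first inequality means that $(T_i^*V_ku)_k$ lies in the range
of the isometry $(V_k)_k$. Hence $T_i^*V_ku=V_kZ_i^*u$. Equality in the
second gives $TT^*V_ku=V_ku$. By linearity, (i) follows.

The row $T$ is not a constant unit vector, so Lemma~\ref{lem:pure} applies to
it. If $\Ker V\subset\Omega^\perp$, then by (i), $\Ker V$ is a
$Z^*$-invariant subspace of $\Ker(1-ZZ^*)$, and so it is zero. Otherwise
$\Ran V=V\Omega^\perp$. By (i), this is a $T^*$-invariant subspace of
$\Ker(1-TT^*)$, and so it is zero. This proves (ii).

By (i), $T_i^*V-VZ_i^*=u_i\Omega^*$ for certain $u_i\in H$. Then
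\[
 T_j^*T_i^*V-VZ_j^*Z_i^*=u_j(Z_i\Omega)^*+(T_j^*u_i)\Omega^*.
\]
The left side is symmetric in $i,j$, and $Z_i\Omega\perp\Omega$. Hence
$u_j(Z_i\Omega)^*=u_i(Z_j\Omega)^*$. If some $u_j\ne0$, every $Z_i\Omega$ is
a multiple of $Z_j\Omega$. Since $\sum_k\Phi_Z^k(\Omega\Omega^*)=1$, the
vector $\Omega$ is cyclic for the commuting tuple $Z$. So every $Z_i$ is then
a multiple of $Z_j$. This proves (iii).
\end{proof}

We often combine (ii) with the following remark. If $V_1,V_2$ are injective
maps on a nonzero space and have the same range, then $V_1^{-1}V_2$ has an
eigenvalue, so some $V_2-\lambda V_1$ is not injective.

\begin{proposition}\label{pro:unique}
Let $P$ be a row module for $B$ and let $(Z,\Omega)$ be a centered row.
\begin{enumerate}[(i)]
\item Every norming module $H$ has dimension at least $\dim B$. In case of
equality it is unitarily equivalent to $P$.
\item $B$ is of column type iff the $Z_i$ are proportional. In that case $P$
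is a column module and $B$ is a quotient of $\Shift_1$.
\end{enumerate}
\end{proposition}

For semisimple $B$, part (ii) is closely related to Rochberg's
characterizations of model spaces~\cite{Roc}.

\begin{proof}
The nonzero elements of $\Kr(P,H)$ are injective. If $\dim H=\dim P$, the
remark gives $\dim\Kr(P,H)=1$. This proves (i).

If the $Z_i$ are proportional, then $ZZ^*=zz^*$ for a single $z\in B$. Both
$1-zz^*$ and $1-z^*z$ have rank one. So $P$ is a column module, and
Lemma~\ref{lem:row}(i) applies with $d=1$.

Conversely, let $B\ne\C$ be of column type. By (i), $P$ is a column module.
By the dual of Lemma~\ref{lem:row}(ii), the submodule $L=\Omega^\perp$ is a
column module for a quotient of $B$. Lift a centered column from this
quotient. The dual of Lemma~\ref{lem:lift}(ii) shows that the nonzero
elements of $\Kr(L,P)$ are injective. The maps $Z_i^*|_L$ belong to this
space, because $\sum Z_ibZ_i^*=b\Pi_L$ for $b\in B$. Their ranges lie in the
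hyperplane $p^\perp$, where $p$ is an eigenvector for the character at which
$Z$ is centered. Since $\dim L=\dim p^\perp$, they are proportional by the
remark. As $Z_i^*\Omega=0$, so are the~$Z_i$.
\end{proof}

We now consider extensions by a one-dimensional ideal $\C s\ne A$.

\begin{lemma}\label{lem:hyper}
If some co-invariant hyperplane $P\subset H$ is a row module for $A/\C s$,
then $H$ is a row module for $A$.
\end{lemma}

\begin{proof}
The projection $\Pi_P\colon H\to P$ is a module map. So $\Ran s=P^\perp$, and
$\Ker s$ is a hyperplane. The vectors $v\in H$ for which $\Pi_Pv$ is cyclic
form a non-empty open set. Choose one with $sv\ne0$. It is cyclic in $H$, so
$A$ is its own commutant.

Apply Lemma~\ref{lem:row}(iii) to the $A/\C s$-module $\Ker s$. The operators
$X_j\Pi_P$ on $H$ commute with $A$. They form a row $T$ in $A$ with
$TT^*=\Pi_{\Ker s}$.
\end{proof}

\begin{proposition}\label{pro:step}
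Let $A$ be indecomposable of dimension $r$, and of neither row nor column
type. Let $H$ be a norming module with $\dim H\le r$, and suppose that
$A/\C s$ is of row type. Then $\dim H=r\ge4$, and $\Ker s$ is a row module
for $A/\C s$. Moreover, $A=\alg(T)+\C s$ for a tuple $T$ that is reduced by
$\Ker s$.
\end{proposition}

\begin{proof}
A two-dimensional unital subalgebra of $\Mat[2]$ contains an element $z$ of
rank one and norm one, and then $1-zz^*$ has rank one. Hence $r\ge3$.

Let $P$ be a row module for $A/\C s$, let $(Z,\Omega)$ be a centered row, and
lift $Z$ to a row contraction $T$ in $A$. Then $A=\alg(T)+\C s$. Suppose that
$V_1,V_2\in\Kr(P,H)$ are linearly independent. By Lemma~\ref{lem:lift}(ii)
and the remark, $V_1\Omega^\perp$ and $V_2\Omega^\perp$ are different
subspaces of dimension $r-2$. Both lie in $\Ker(1-TT^*)$. So $1-TT^*$ has
rank at most one, and it is nonzero by Lemma~\ref{lem:pure}. This is
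impossible because $A$ is not of row type.

Hence $\dim\Kr(P,H)=1$, and we may view $P$ as a subspace of $H$ on which $A$
acts by compression. As $s\ne0$, we have $H=P\oplus\C\eta$ with a unit vector
$\eta$, and $\dim H=r$. The compression is multiplicative, so
$(\Pi_Pa\eta)(\eta^*b|_P)=0$ for all $a,b\in A$. Thus $P$ is co-invariant or
invariant. Lemma~\ref{lem:hyper} excludes the first case. So $P$ is invariant
and equals $\Ker s$.

By the dual of Lemma~\ref{lem:hyper}, $P$ is not a column module. By
Proposition~\ref{pro:unique}(ii), the $Z_i$ are not proportional. They lie in
a maximal ideal of $A/\C s$, so $r\ge4$. Finally, Lemma~\ref{lem:lift}(iii)
gives $T_i^*P\subset P$.
\end{proof}

\section{Joins}\label{sec:join}

Let $B_1$ be a local algebra of row type, with character $\omega_1$, row
module $P_1$ and unit co-eigenvector $\Omega$. Let $B_2$ be a local algebra
of column type, with character $\omega_2$, column module $P_2$ and unit
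eigenvector $p$. Let $\alpha>0$ and $X=\alpha p\Omega^*\colon P_1\to P_2$.

\begin{definition}
The \emph{join} $B_1\bowtie_\alpha B_2$ is the algebra of all operators
\begin{equation}\label{eq:join}
 \begin{pmatrix}b_1&0\\ b_2X-Xb_1&b_2\end{pmatrix},
 \qquad b_1\in B_1,\ b_2\in B_2,
\end{equation}
on $P_1\oplus P_2$.
\end{definition}

The lower left entry equals $\alpha(\omega_2(b_2)-\omega_1(b_1))p\Omega^*$.
The join is similar to the direct sum of $B_1$ and $B_2$, so algebraically it
is $B_1\times B_2$. By Proposition~\ref{pro:unique}(i), it depends only on
$B_1$, $B_2$ and $\alpha$. Its two non-trivial idempotents have norm
$\sqrt{1+\alpha^2}$, so it is indecomposable. Its adjoint is
$B_2^*\bowtie_\alpha B_1^*$ and its transpose is
$B_2^t\bowtie_\alpha B_1^t$.

\begin{theorem}\label{the:join}
Let $A=B_1\bowtie_\alpha B_2$.
\begin{enumerate}[(i)]
\item For proper ideals $I_j\subset B_j$, we have
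$A/(I_1\times I_2)\cong(B_1/I_1)\bowtie_\alpha(B_2/I_2)$. Moreover,
$A/(0\times B_2)\cong B_1$ and $A/(B_1\times0)\cong B_2$. Hence $A$ has
minimal quotient complexity.
\item $A$ is of row type iff $B_2=\C$, and of column type iff $B_1=\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, induction and duality allow us to assume that
$I_1=\C s$ is one-dimensional and $I_2=0$. Then $s$ annihilates
$(\Ker\omega_1)P_1=P_1\ominus\C\Omega$. So it acts on $P_1\oplus P_2$ as
$\xi\Omega^*$, where $\xi\in P_1\ominus\C\Omega$.

Adding an element of $s\otimes\Mat$ to $F\in A_{(n)}$ changes the corner from
$\Omega\otimes\C^n$ to $\xi\otimes\C^n$ arbitrarily and leaves the rest
fixed. By Parrott's theorem~\cite{Par}, the quotient norm of $F$ is the
larger of its norms on the two modules
\[
 \xi^\perp=(P_1\ominus\C\xi)\oplus P_2\quad\text{and}\quad
 \Omega^\perp=(P_1\ominus\C\Omega)\oplus P_2.
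\]
The first is the defining module of $(B_1/\C s)\bowtie_\alpha B_2$. The
second is an orthogonal sum of two submodules. One of them, $P_2$, is also a
submodule of $\xi^\perp$. The other is a $B_1/\C s$-module, so the norm of
$F$ on it is at most the norm on the norming module $P_1\ominus\C\xi$, which
is co-invariant in $\xi^\perp$. Thus $\xi^\perp$ is norming for $A/\C s$.

Restriction to $P_2$ maps $A$ onto $B_2$. It has the completely contractive
right inverse $b\mapsto\omega_2(b)1\oplus b$, so $A/(B_1\times0)\cong B_2$.
The statement for $B_1$ is dual. Every ideal of $A$ is a product of ideals,
so (i) follows from Lemma~\ref{lem:row} and its dual.

Let $B_2=\C$. The idempotent $e=(0,1)$ acts as $p(\alpha\Omega+p)^*$. If
$(Z,\Omega)$ is a centered row for $B_1$, then the row
$(Z\oplus0,\ e/\sqrt{1+\alpha^2})$ in $A$ has defect $\Omega\Omega^*$. So $A$
is of row type. The entries of this row are proportional iff $B_1=\C$. By
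Proposition~\ref{pro:unique}(ii), $B_1\bowtie_\alpha\C$ is of column type
only if $B_1=\C$. Both types pass to quotients, so (ii) follows from (i) and
duality.
\end{proof}

\begin{example}\label{exa:E}
Let $Q_0$ be the unital algebra generated by
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. It is of both
types, and $Q_0\bowtie_\alpha Q_0$ is the algebra $E_\alpha$
of~\eqref{eq:E}. So $E_\alpha$ has minimal quotient complexity and is of
neither type.

Denote the standard basis of $\C^4$ by $\xi_0,\Omega_0,p_0,\eta_0$. The
submodule $\lin\{\xi_0,\Omega_0,p_0\}$ is a row module for the quotient
$Q_0\bowtie_\alpha\C$, which is not of column type. Dually, the co-invariant
subspace $\lin\{\Omega_0,p_0,\eta_0\}$ is a column module for the quotient
$\C\bowtie_\alpha Q_0$, which is not of row type.
\end{example}

\section{The algebras of minimal quotient complexity}\label{sec:class}

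\begin{theorem}\label{the:main}
A finite dimensional, indecomposable, commutative, unital operator algebra
has minimal quotient complexity if and only if it is completely isometrically
isomorphic to one of the following:
\begin{enumerate}[(a)]
\item a quotient of some $\Shift_d$;
\item the transpose of such a quotient;
\item a join $B_1\bowtie_\alpha B_2$ with $\dim B_1\ge2$ and $\dim B_2\ge2$.
\end{enumerate}
An algebra in \textup{(c)} belongs to neither \textup{(a)} nor \textup{(b)},
and it determines $B_1$, $B_2$ and~$\alpha$.
\end{theorem}

Call an indecomposable algebra \emph{exceptional} if it has minimal quotient
complexity and is of neither row nor column type. We first find the smallest
exceptional algebras and then all others.

\begin{proposition}\label{pro:minimal}
Every exceptional algebra has some $E_\alpha$ as a quotient.
\end{proposition}

\begin{proof}
Let $A$ be an exceptional quotient of least dimension $r$, and let $H$ be a
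norming module with $\dim H\le r$. Proposition~\ref{pro:step} or its dual
applies to each minimal ideal. So $\dim H=r\ge4$. Each minimal ideal is
spanned by an operator $s=\xi\eta^*$ with unit vectors $\xi,\eta$, and it is
of one of two kinds:
\begin{itemize}
\item[(R)] $\eta^\perp$ is a row module for $A/\C s$, and $A=\alg(T)+\C s$
for a tuple $T$ reduced by $\C\eta$;
\item[(C)] $\xi^\perp$ is a column module for $A/\C s$, and $A=\alg(U)+\C s$
for a tuple $U$ reduced by $\C\xi$.
\end{itemize}
In case (R), $\lin\{\xi,\eta\}$ is a submodule.

By duality we may assume that some $s$ is of kind (R). Put $P=\eta^\perp$ and
write $T=Z\oplus\lambda$ with $\lambda\in\C^d$, and $\xi=p+c\eta$ with
$p\in P$. Then $p\ne0$, since otherwise $\eta\eta^*\in A$. From $T_is=sT_i$
we get $Z_ip=\lambda_ip$. As $sp=0$, the line $\C p$ is a submodule.

\emph{Claim: if $s'=\xi'\eta'^*$ spans another minimal ideal, then $s'$ is
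not of kind \textup{(R)}, and $\xi'\notin\C p$.}

Since $ss'=0$, we have $\xi'\in P$. The restriction
$s'|_P=\xi'(\Pi_P\eta')^*$ is nonzero and spans an ideal of $\alg(Z)$. So
$\Pi_P\eta'$ is a co-eigenvector in $P$, and it is cyclic by
Lemma~\ref{lem:row}(iv). If $s'$ were of kind (R), then $\lin\{\xi',\eta'\}$
would be $T$-invariant. Its projection $\lin\{\xi',\Pi_P\eta'\}$ would be
$Z$-invariant and hence equal to $P$. But $\dim P\ge3$.

So $s'$ is of kind (C). If $\xi'\in\C p$, then $s$ acts on the column module
$\xi'^\perp=(P\ominus\C p)\oplus\C\eta$ as $c\eta\eta^*$. Then $\C\eta$
reduces this module, contrary to the dual of Lemma~\ref{lem:row}(i). This
proves the claim.

An element of $A$ with range $\C p$ spans a minimal ideal. By the claim it is
a multiple of $s$, so it vanishes on $P$. Choose a polynomial $q$ such that
$q(Z)$ maps a cyclic vector of $P$ to $p$. Then $q(Z)=pk^*$ for some nonzero
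$k\in P$, and
\[
 q(T)=pk^*+q(\lambda)\eta\eta^*,\qquad q(\lambda)=\ip pk.
\]
If $q(\lambda)=0$, then $q(T)$ has range $\C p$. If $c\ne0$, then
$q(T)-c^{-1}q(\lambda)s$ has range $\C p$. Neither operator vanishes on $P$.
Hence $c=0$ and $\xi=p$, and we may normalize $q(\lambda)=1$. Now $e=q(T)$ is
an idempotent with $T_ie=\lambda_ie$, $se=s$ and $s^2=0$. Thus
\[
 eA=\lin\{e,s\},\qquad \Ran e=\lin\{\xi,\eta\},\qquad \xi\perp\eta.
\]

The ideal $(1-e)A$ is nonzero, so it contains a minimal ideal, spanned by
$s'=\xi'\eta'^*$. This is of kind (C). The dual argument yields an idempotent
$e'$ with
\[
 e'A=\lin\{e',s'\},\qquad \Ran e'^*=\lin\{\xi',\eta'\},\qquad \xi'\perp\eta'.
\]
By the claim and its dual, there is no third minimal ideal. So $eA$ and $e'A$
are the only local factors of $A$, whence $e'=1-e$ and $r=4$. Since
$\Ran e\perp\Ran(1-e)^*$, the vectors $\xi',\eta',\xi,\eta$ form an
orthonormal basis. From $es'=0$ we get $k\perp\xi'$, so $k=\xi+\alpha\eta'$
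for a scalar $\alpha$. It is nonzero because $e$ is not an orthogonal
projection. After changing the phase of $\eta'$, we have $\alpha>0$. In this
basis, $A=\lin\{1-e,s',e,s\}$ is $E_\alpha$.
\end{proof}

\begin{proposition}\label{pro:all}
Every exceptional algebra $A$ is a join, and its norming modules have
dimension at least $\dim A$.
\end{proposition}

\begin{proof}
Fix a quotient $E_\alpha$, and let $x,y$ be the characters of $A$ given by
the entries $a,b$ in~\eqref{eq:E}. For a character $\omega$, let $e_\omega$
be the corresponding minimal idempotent, $A_\omega=A/(1-e_\omega)A$ the local
quotient, and $J_\omega$ the radical of $e_\omega A$. If $A$ has a third
character $w$, replace $A$ by its quotient $A_x\times A_y\times\C$, with the
last factor given by $w$. This still has the quotient $E_\alpha$, so it is
exceptional. Step~3 will show that this case does not occur. Let $H$ be a
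norming module with $\dim H\le\dim A$.

\emph{Step 1: two subspaces of $H$.}
The algebra $A'=A/J_y$ has only one local factor of dimension greater than
one. By Proposition~\ref{pro:minimal} it is not exceptional. It has the
quotient $Q_0\bowtie_\alpha\C$, so it is of row type and not of column type.
Let $P'$ be a row module for $A'$, let $(Z,\Omega)$ be a row centered at $x$,
and lift $Z$ to a row contraction $T$ in $A$. Since $Z$ generates $A'$, the
only character of $A$ that vanishes on $T$ is $x$. So in every $A$-module,
the joint generalized kernel of the $T_i^*$ is the range of~$e_x^*$.

Let $0\ne W\in\Kr(P',H)$. By Proposition~\ref{pro:unique}(ii) and
Lemma~\ref{lem:lift}, $W$ is injective and $T_i^*W=WZ_i^*$. Hence $W$ embeds
$e_x^*P'=P'\ominus(1-e_x)P'$, which is a row module for $A_x$, into $e_x^*H$.
So $e_x$ has rank at least $\dim A_x$ on $H$. Dually, $e_y$ has rank at least
$\dim A_y$. If $w$ is present, $e_w$ has rank at least one. The ranks add up
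to $\dim H\le\dim A$, so all these inequalities are equalities.

In particular, $We_x^*P'=e_x^*H$, and therefore $\Ker T^*=\C W\Omega$. For
each $V\in\Kr(P',H)$, some $V-cW$ now annihilates $\Omega$ and is thus zero.
So $\dim\Kr(P',H)=1$. We may view $P'$ as a subspace of $H$, on which $A$
acts by compression, with
\[
 e_x^*H\subset P',\qquad \Ker T^*=\C\Omega.
\]
Dually, $A''=A/J_x$ has a column module $P''\subset H$. A column centered at
$y$ lifts to a column contraction $U$ in $A$, and
\[
 e_yH\subset P'',\qquad \bigcap\Ker U_i=\C p
\]
for a unit vector $p$. Up to a scalar, $p$ is the only eigenvector for $y$
in~$H$.

\emph{Step 2: $p\in P'$ and $\Omega\in P''$.}
Let $L=\lin\{\xi_0,\Omega_0,p_0\}\subset\C^4$, as in Example~\ref{exa:E}. By
Lemma~\ref{lem:row}(ii) and Proposition~\ref{pro:unique}(i), an isometry
$\iota$ identifies the module $L$ with a co-invariant subspace of $P'$. By
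Lemma~\ref{lem:row}(iv) we may assume $\iota\Omega_0=\Omega$. Then
$\iota\in\Kr(L,H)$, and $T$ acts on $L$ as a row with defect
$\Omega_0\Omega_0^*$. Its entries there are not proportional, because
$Q_0\bowtie_\alpha\C$ is not of column type.

View $\C^4$ as an $A$-module through $E_\alpha$, and choose
$V\in\Kr(\C^4,H)$ with $V\Omega_0\ne0$. Lemma~\ref{lem:lift}(iii), applied to
$V|_L$, gives $V\Omega_0\in\C\Omega$. The dual argument, applied to the
restriction of the same $V$ to $\lin\{\Omega_0,p_0,\eta_0\}$, gives
$Vp_0\in\C p$. Rescale $V$ so that $V\Omega_0=\Omega$. Then $V|_L=\iota$ by
Lemma~\ref{lem:lift}(ii). So we may assume $p=\iota p_0$, and in particular
$p\in P'$. Dually, $\Omega\in P''$.

\emph{Step 3: there is no third character.}
Suppose that $w$ is present. We work in the module $P'$. By~\eqref{eq:E},
$\Omega_0+\alpha^{-1}p_0$ is a co-eigenvector for $y$ in $L$. Hence
$k_y=\Omega+\alpha^{-1}p$ is one in $P'$. Let $k_w$ be a co-eigenvector for
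$w$. Since $\Omega$ is cyclic, we can normalize $\ip\Omega{k_w}=1$. As $p$ is
an eigenvector for $y\ne w$, we have $p\perp k_w$ and so $\ip{k_y}{k_w}=1$.
Now $1-ZZ^*=\Omega\Omega^*$ gives
\[
 1-\sum_iw(Z_i)\overline{y(Z_i)}=\ip{(1-ZZ^*)k_y}{k_w}=1.
\]
Thus $y(Z)$ and $w(Z)$ are orthogonal vectors, and both are nonzero. The
image of $Z$ in $A/(J_x+J_y)$ is therefore a centered row whose entries are
not proportional. By Proposition~\ref{pro:unique}(ii), this algebra is not of
column type. But it is a quotient of $A''$, a contradiction.

\emph{Step 4: $A$ is a join.}
Now $e_x+e_y=1$, so $H$ is the orthogonal sum of $P_1=e_x^*H$ and $P_2=e_yH$.
By Step~1, $P_1$ is a row module for $A_x$ and $P_2$ is a column module for
$A_y$. Write
$e_y=\left(\begin{smallmatrix}0&0\\X&1\end{smallmatrix}\right)$. The elements
of $A$ commute with $e_y$, so they have the form~\eqref{eq:join} with
this~$X$.

By Step~2 and a count of dimensions, $P'=P_1\oplus\C p$. Compression to $P'$
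is multiplicative, so $N=\lin(AP')\ominus P'$ is a submodule of $H$
(Sarason's lemma). It lies in $P_2\ominus\C p$. Every nonzero submodule of
$P_2$ contains an eigenvector for $y$ and hence contains $p$. Thus $N=0$,
which means that $P'$ is invariant. So $\Ran X\subset\C p$. Dually,
$\Ran X^*\subset\C\Omega$. Hence $X$ is a multiple of $p\Omega^*$, and it is
nonzero because $A$ is indecomposable. After a change of phase, it is a
positive multiple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Lemma~\ref{lem:pure}, an indecomposable finite dimensional quotient of
$\Shift_d$ is either $\C$ or covered by (B), and so it is of row type.
Together with Lemma~\ref{lem:row}(i), this shows that (a) and (b) describe
the algebras of row type and of column type. These have minimal quotient
complexity by Lemma~\ref{lem:row} and its dual. By Theorem~\ref{the:join} and
Proposition~\ref{pro:all}, the exceptional algebras are exactly those in (c).

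For an algebra in (c), $B_1$ and $B_2$ are the two local quotients. They can
be told apart, because dividing by the radical of $B_2$ gives an algebra of
row type, while dividing by the radical of $B_1$ does not. The norm of the
non-trivial idempotents determines~$\alpha$.
\end{proof}

Hence Meyer's classification conjecture holds for algebras that do not have
exactly two characters, for semisimple algebras, and in dimensions at most
three. It fails in every dimension $r\ge4$, as one sees by taking for $B_j$
the algebras generated by nilpotent Jordan blocks.

The second part of that conjecture predicts that $A\cong A^t$ only for
quotients of $\Shift_1$. By Proposition~\ref{pro:unique}(ii) and
Theorem~\ref{the:main}, the counterexamples to this are exactly the joins
$B\bowtie_\alpha B^t$ with $B\ne\C$. The other conjecture,
\cite[Conjecture~10.1]{M97}, is true as stated.

\begin{corollary}
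A unital, commutative subalgebra of $\Mat[r]$ of minimal quotient complexity
has dimension at most $r$.
\end{corollary}

\begin{proof}
The minimal orthogonal projections of the algebra split $\C^r$ into norming
modules for the indecomposable summands. Apply
Proposition~\ref{pro:unique}(i), its dual, or Proposition~\ref{pro:all} to
each summand.
\end{proof}

From now on, $A$ is a commutative, unital operator algebra of any dimension.
For a finite set $F$ of continuous characters, let $I(F)$ be the intersection
of their kernels. Two characters $x,y$ are \emph{related} if $A/I(\{x,y\})$
is indecomposable. This is an equivalence relation, whose classes we call
\emph{parts}. A finite dimensional quotient of $A$ is an orthogonal direct
sum of indecomposable quotients, one for each part that meets its spectrum
\cite[Section~4, Theorem~4.7]{M97}. For a part $\Gamma$, let
$\mathcal Q(\Gamma)$ be the family of nonzero finite dimensional quotients
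with spectrum in $\Gamma$. Any two members are quotients of a third.

\begin{corollary}
$A$ has minimal quotient complexity if and only if each part $\Gamma$
satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item all members of $\mathcal Q(\Gamma)$ are of row type;
\item all members of $\mathcal Q(\Gamma)$ are of column type;
\item $\Gamma$ has two points, and all members with spectrum $\Gamma$ are
joins.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:row}, its dual, and
Theorem~\ref{the:join}. Suppose that $A$ has minimal quotient complexity and
that (a) and (b) fail. Then every member of $\mathcal Q(\Gamma)$ is a
quotient of a member of neither type, and the latter is a join. So $\Gamma$
has two points, and Theorem~\ref{the:join}(i) gives (c).
\end{proof}

\begin{corollary}\label{cor:Pick}
Let $S$ be a non-empty subset of a part. Suppose that for every finite
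$F\subset S$, the algebra $A/I(F)$ has a completely isometric representation
by $|F|\times|F|$-matrices. Then, after replacing $A$ by $A^t$ if necessary,
there is a map $b$ from $S$ to the open unit ball of a Hilbert space with the
following property. For distinct $x_1,\dots,x_m\in S$ and
$Y_1,\dots,Y_m\in\Mat$, there is $G\in A_{(n)}$ with $\|G\|<1$ and
$G(x_i)=Y_i$ for all $i$ if and only if
\[
 \left(\frac{1-Y_iY_j^*}{1-\ip{b(x_i)}{b(x_j)}}\right)_{i,j=1}^m
\]
is positive and invertible.
\end{corollary}

\begin{proof}
The algebras $A/I(F)$ are indecomposable and semisimple, and they have
minimal quotient complexity. So each is of row or column type. They form a
directed family and both types pass to quotients. After a transposition we
may therefore assume that all are of row type.

Fix $x_0\in S$. For $F\ni x_0$, choose a row module for $A/I(F)$ and a row
$(Z,\Omega)$ centered at $x_0$. The co-eigenvectors $k_x$, $x\in F$,
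normalized by $\ip\Omega{k_x}=1$, form a basis. From $1-ZZ^*=\Omega\Omega^*$
we get
\[
 \ip{k_y}{k_x}=\bigl(1-\ip{x(Z)}{y(Z)}\bigr)^{-1}.
\]
By Lemma~\ref{lem:row} and Proposition~\ref{pro:unique}(i), the left side
does not depend on $F$ or on the choices made. Hence $\ip{x(Z)}{y(Z)}$
defines a positive semidefinite kernel on $S$ with diagonal less than one.
Write it as $\ip{b(x)}{b(y)}$.

The span of $k_{x_1},\dots,k_{x_m}$ is a norming module for
$A/I(\{x_1,\dots,x_m\})$, and $G^*(k_x\otimes v)=k_x\otimes G(x)^*v$ for
$v\in\C^n$. So the displayed matrix represents the quadratic form of $1-GG^*$
on this module.
\end{proof}

\end{document}
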